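\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,mathrsfs,theorem}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
{\theorembodyfont{\rmfamily} \newtheorem{rem}[lem]{Remark}}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\TSh}{\mathord}{mcy}{"58}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sPic}{\mathscr{P}ic}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\sEnd}{\mathscr{E}nd}
\newcommand{\sIsom}{\mathscr{I}som}
\newcommand{\Xc}[2]{{}_{#1}X_{#2}}
\newcommand{\FM}{\boldsymbol{F}\boldsymbol{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lot}{\otimes^{L}}

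\numberwithin{equation}{section}

\begin{document}
\title{Double covers and the Donagi--Pantev duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Duality for twisted elliptic fibrations}

Let $\pi : X \to B$ be an elliptic fibration with a section. A class
$\beta$ in the analytic Tate--Shafarevich group $\TSh_{an}(X)$ tells us
how to reglue $X$ by translations into a genus one fibration
$X_{\beta} \to B$. Suppose that $Br'_{an}(B) = H^{2}(B,\cO^{\times})$
vanishes. Then a second class $\alpha$ determines an
$\cO^{\times}$-gerbe $\Xc{\alpha}{\beta}$ on $X_{\beta}$, provided that
an obstruction in $H^{3}(B,\cO^{\times})$ is zero. In that case $\alpha$
and $\beta$ are called {\em complementary}.

Donagi and Pantev \cite{DP} discovered a Fourier--Mukai transform which
exchanges the two twists. Write $D^{b}_{w}$ for the derived category of
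complexes of weight $w$ sheaves on a gerbe with bounded coherent
cohomology. Their two main theorems are the following.

\begin{thm} \label{thm-A}
Suppose that $X$ is a smooth surface, that $B = \PP^{1}$, and that $\pi$
is non-isotrivial with all singular fibers of type $I_{1}$. If
$\alpha,\beta \in \TSh_{an}(X)$ and $\beta$ has finite order, then
\[
D^{b}_{1}(\Xc{\alpha}{\beta}) \cong D^{b}_{-1}(\Xc{\beta}{\alpha}).
\]
\end{thm}

\begin{thm} \label{thm-B}
Suppose that $\pi$ is a smooth morphism of smooth algebraic varieties
and that $Br'_{an}(B) = 0$. If $\alpha \in m\TSh_{an}(X)$ and
$m\beta = 0$ for some integer $m > 0$, then
\[
D^{b}_{1}(\Xc{\alpha}{\beta}) \cong D^{b}_{-1}(\Xc{\beta}{\alpha}).
\]
\end{thm}

\noindent
In both cases the right hand side can also be written as
$D^{b}_{1}(\Xc{-\beta}{\alpha})$. Donagi and Pantev conjectured that the
equivalence holds for all complementary pairs, and the conjecture was
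later proved by Ben-Bassat \cite{BB}.

\subsection{Main result: one proof for all integral fibers}

The purpose of this paper is to give a short proof which covers both
theorems at once. A gerbe on $X_{\beta}$ will be said to have {\em type}
$\alpha$ if its Leray class in $H^{1}(B,\sPic(X_{\beta}/B))$ is the
image of $\alpha$ (Definition~\ref{def-type}). When $Br'_{an}(B) = 0$
this is the property that defines $\Xc{\alpha}{\beta}$.

\begin{thm} \label{thm-C}
Let $B$ be a reduced complex space. Let $\pi : X \to B$ be a proper flat
map whose fibers are integral curves of arithmetic genus one, with a
section through the smooth locus of $\pi$. Let
$\alpha,\beta \in \TSh_{an}(X)$, and let $\sG$ be a gerbe of type
$\alpha$ on $X_{\beta}$. Then there are a gerbe $\sH$ of type $\beta$ on
$X_{\alpha}$ and equivalences
\[
D^{b}_{1}(\sG) \cong D^{b}_{-1}(\sH), \qquad
D^{b}_{-1}(\sG) \cong D^{b}_{1}(\sH).
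\]
\end{thm}

The idea is to use, in place of the Poincar\'e sheaf, the ideal sheaf of
the graph of a local isomorphism $X_{\beta} \to X_{\alpha}$. These
isomorphisms form a torsor of class $\alpha - \beta$. We will see that
the ideal sheaves of their graphs glue to a kernel, twisted by
$\alpha - \beta$ on $X_{\beta}$ and by $\beta - \alpha$ on $X_{\alpha}$.
A class dies on its own torsor, so these twists are just $\alpha$ and
$\beta$.

Two things have to be proved: that the ideal sheaves glue, and that the
resulting kernel is invertible. Both follow from one elementary
observation (Lemma~\ref{lem-key}). Locally on $B$, a genus one fibration
is a double cover of $\PP^{1} \times B$. The diagonal and the graph of
the covering involution then add up to a Cartier divisor, which is the
zero locus of a $2 \times 2$ determinant. The computation is the same on
smooth and on singular fibers.

\subsection{Relation to earlier work}

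The proofs in \cite{DP} use two explicit presentations of the gerbes,
extend them across the nodal fibers by small resolutions and Hilbert
schemes of clusters, and apply the criterion of Bondal--Orlov and
Bridgeland. The closest relatives of our argument are the later proofs,
which glue local kernels along an open cover of $B$. This method goes
back to C\u{a}ld\u{a}raru \cite{Ca1,Ca2}, from whom we also take the
idea of defining a gerbe by the failure of local kernels to glue.
Ben-Bassat \cite{BB} turned it into a general procedure for twisting a
given relative equivalence. Hartlieb and Shah \cite{HS}, refining an
argument of Bottini \cite{Bo}, carry it out in the \'etale topology by
writing down both gerbes and checking their cocycle conditions.

These later proofs apply also to fibers of higher dimension, and ours
does not. However, their input is a Poincar\'e sheaf which is already
known to behave well under translations and to induce an equivalence
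\cite{Mu,BM}. The proof below assumes neither fact. It uses no criterion
for equivalences, no Grothendieck duality and no biextensions, and it
has no cocycle conditions to check. The symmetry of the complementarity
relation, which is proved separately in \cite{DP}, comes out as part of
Theorem~\ref{thm-C}. What we offer as new is the proof, not the duality.

The local ingredients have a history as well. The ideal of the diagonal
is the kernel of a spherical twist of Seidel and Thomas \cite{ST}, up to
a shift. Its invertibility for families of genus one curves is proved in
the algebraic setting in \cite{BK,HLS}. Our determinant is the classical
function $\wp(u) - \wp(v)$, and Lemma~\ref{lem-key}(a) is a very simple
case of linkage \cite{PS}.

\bigskip

Section~\ref{sec-prelim} fixes notation and lists the standard facts
that we use. Section~\ref{sec-local} contains the local computation and
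its two consequences. In Section~\ref{sec-duality} we construct $\sH$,
prove Theorem~\ref{thm-C}, and deduce Theorems~\ref{thm-A}
and~\ref{thm-B}.

\section{Genus one fibrations and their gerbes} \label{sec-prelim}

All spaces are complex analytic and carry the classical topology. The
base $B$ is reduced. For a space $Y$ over $B$ and an open set
$U \subset B$, we write $Y_{U}$ for the preimage of $U$.

\subsection{The Tate--Shafarevich group}

In this paper a {\em genus one fibration} is a proper flat map
$\pi : Y \to B$ whose fibers are integral curves of arithmetic genus
one. Its smooth locus $Y^{\sharp}$ is dense in the reduced space $Y$.
Hence a map defined on $Y$ is determined by its values at the points of
$Y^{\sharp}$. The sheaf $\sPic(Y/B) = R^{1}\pi_{*}\cO^{\times}_{Y}$ will
be written additively. By Abel's theorem, $y \mapsto \cO(y)$ identifies
the sheaf of sections of $Y^{\sharp}$ with $\sPic^{1}(Y/B)$.

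Let $X \to B$ be as in Theorem~\ref{thm-C}. Then $\sX = \sPic^{0}(X/B)$
is the sheaf of sections of the group $X^{\sharp} \to B$, and
$\TSh_{an}(X) = H^{1}(B,\sX)$. Translation by $a \in \sX(U)$ extends to
an automorphism of $X_{U}$ which acts trivially on $\sPic^{0}$ (see
\cite[II.2.7]{DR}). Regluing $X$ by a cocycle representing
$\beta \in \TSh_{an}(X)$ therefore gives a genus one fibration
$X_{\beta}$ with $\sPic^{0}(X_{\beta}/B) = \sX$. The $\sX$-torsor
$\sPic^{1}(X_{\beta}/B)$ has class $\beta$. Let
\[
j_{\beta} : H^{1}(B,\sX) \to H^{1}(B,\sPic(X_{\beta}/B))
\]
be the natural homomorphism. If $S$ is an $\sX$-torsor and $P$ is a
$\sPic(X_{\beta}/B)$-torsor, then $[P] = j_{\beta}[S]$ if and only if
there is an $\sX$-equivariant map $S \to P$. Applying this to the
inclusion $\sPic^{1} \subset \sPic$ gives
\begin{equation} \label{eq-dies}
j_{\beta}(\beta) = 0.
\end{equation}

\subsection{The type of a gerbe}

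By a gerbe we mean a gerbe banded by $\cO^{\times}$. An object $g$ of a
gerbe $\sG$ can be twisted by a line bundle $L$ to give an object
$g \otimes L$. Every object over the same open set is of this form, for
an $L$ which is unique up to isomorphism.

For a genus one fibration $\pi : Y \to B$, the exponential sequence
shows that $R^{2}\pi_{*}\cO^{\times} = 0$. So a gerbe $\sG$ on $Y$ has
objects over $Y_{U}$ for all small $U$. Sheafifying their isomorphism
classes on $B$, we get a $\sPic(Y/B)$-torsor $P(\sG)$. The Leray
spectral sequence gives an exact sequence
\begin{equation} \label{eq-leray}
H^{2}(B,\cO^{\times}) \to H^{2}(Y,\cO^{\times}) \xrightarrow{\lambda}
H^{1}(B,\sPic(Y/B)) \xrightarrow{d} H^{3}(B,\cO^{\times}).
\end{equation}
Here $\lambda[\sG] = [P(\sG)]$ (see \cite[V.3]{Gi}), and the image of
$d$ is killed by $\pi^{*}$.

\begin{defi} \label{def-type}
A gerbe $\sG$ on $X_{\beta}$ has {\em type} $\alpha$ if
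$[P(\sG)] = j_{\beta}(\alpha)$.
\end{defi}

Such a gerbe exists exactly when $d j_{\beta}(\alpha) = 0$, which is the
complementarity condition. If $Br'_{an}(B) = 0$, it is unique up to
equivalence by \eqref{eq-leray}. It is then the gerbe
$\Xc{\alpha}{\beta}$, with class
$T_{\beta}(\alpha) = \lambda^{-1}j_{\beta}(\alpha)$, defined in
\cite[Section~2.3]{DP}.

\subsection{Integral transforms} \label{subsec-transforms}

A {\em sheaf of weight $w$} on $\sG$ assigns an $\cO_{V}$-module $F(g)$
to each object $g \in \sG(V)$. The assignment is functorial and
compatible with restriction, and $u \in \cO^{\times}$, viewed as an
automorphism of $g$, acts as $u^{w}$. Thus
\[
F(g \otimes L) = F(g) \otimes L^{w}.
\]
An object $g \in \sG(V)$ identifies the sheaves of weight $w$ over $V$
with ordinary $\cO_{V}$-modules.

Let $Y$ and $Z$ be genus one fibrations over $B$ with gerbes $\sG$ and
$\sH$. Let $p$ and $q$ be the projections of $Y \times_{B} Z$ to $Y$ and
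$Z$. A sheaf on $Y \times_{B} Z$ may have a weight with respect to each
of the two gerbes. If $K$ is coherent of weight $(-v,w)$ and flat over
$Y$, it defines a functor
\[
D^{b}_{v}(\sG) \to D^{b}_{w}(\sH), \qquad
F \mapsto Rq_{*}(K \otimes p^{*}F).
\]
The transform with kernel $K$, followed by the transform with kernel
$K'$, is the transform whose kernel is the convolution
\[
K * K' = Rp_{13*}(p_{12}^{*}K \Lot p_{23}^{*}K').
\]
The formation of $K * K'$ commutes with restriction to open subsets of
$B$. These statements are the usual consequences of Grauert's coherence
theorem, flat base change and the projection formula, for proper maps
and complexes with coherent cohomology. See \cite[Chapter~III]{BS} for
direct images of analytic sheaves and \cite[Chapter~2]{Ca1} for the
twisted formalism.

\section{The ideal sheaf of a graph} \label{sec-local}

This section is local on $B$ and involves no gerbes. For an isomorphism
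$f : Y_{U} \to Z_{U}$ over $U$, we write $I_{f}$ for the ideal sheaf of
its graph in $Y_{U} \times_{U} Z_{U}$. It is flat over both factors,
since $\cO$ and $\cO/I_{f}$ are. The ideal of the diagonal $\Delta$ is
denoted by $I$, and $F^{\vee}$ stands for the underived dual
$\sHom(F,\cO)$.

\subsection{The double cover}

Let $\pi : Y \to U$ be a genus one fibration and let $A$ be a line
bundle of degree two on the fibers. Such bundles exist locally on $U$,
because $Y^{\sharp}$ has local sections. By Riemann--Roch, on each fiber
$A$ is globally generated, with $h^{0} = 2$ and $h^{1} = 0$. After
shrinking $U$ we therefore have $R\pi_{*}A = \cO s \oplus \cO t$, and
\[
h = (s:t) : Y \to \PP^{1} \times U
\]
is finite and flat of degree two. Let $\iota = \iota_{A}$ be the
covering involution, which acts by $-1$ on the trace zero part of
$h_{*}\cO_{Y}$. It preserves $A = h^{*}\cO(1)$ and the sections $s,t$.
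The fibers of $h$ are the divisors of the pencil $|A|$, so
\begin{equation} \label{eq-iota}
\iota_{A}(y) = A - y \qquad \text{for } y \in Y^{\sharp}.
\end{equation}

\begin{lem} \label{lem-key}
On $Y \times_{U} Y$ the following hold.
\begin{itemize}
\item[(a)] $I^{\vee} \cong I_{\iota} \otimes (A \boxtimes A)$ and
$I \cong I_{\iota}^{\vee} \otimes (A \boxtimes A)^{-1}$. In particular,
$I^{\vee}$ is flat over both factors.
\item[(b)] Let $1$ be the section of $I^{\vee}$ given by the inclusion
$I \subset \cO$. There is an exact sequence
\[
0 \to \cO \xrightarrow{\ 1\ } I^{\vee} \to \Delta_{*}N \to 0,
\]
where $N$ is a line bundle on $Y$.
\item[(c)] For $i = 1,2$, the section $1$ gives an isomorphism
$\cO_{Y} \cong Rp_{i*}I^{\vee}$.
\end{itemize}
\end{lem}
{\bf Proof.} Put $D = Y \times_{\PP^{1} \times U} Y$. This is the
preimage of the diagonal of $\PP^{1}$ under the flat map $h \times h$.
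So it is a Cartier divisor in $Y \times_{U} Y$, cut out by the section
\[
\delta = s \boxtimes t - t \boxtimes s \quad \text{of} \quad
A \boxtimes A.
\]
Locally on $\PP^{1} \times U$, the algebra $h_{*}\cO_{Y}$ is generated
by an element $z$ of trace zero, with $z^{2} \in \cO$. Hence
\[
\cO_{D} = \cO_{Y}[z']\big/\big((z'-z)(z'+z)\big).
\]
In this ring the ideals of $\Delta$ and of the graph $\Gamma$ of $\iota$
are generated by $z'-z$ and $z'+z$ respectively. A monic polynomial is
not a zero divisor in $\cO_{Y}[z']$, so each of these two ideals is the
annihilator of the other. In terms of the ideal $I_{D}$ of $D$, this
says that
\[
(I_{D} : I) = I_{\iota}, \qquad (I_{D} : I_{\iota}) = I,
\]
and it also shows that $I_{\iota}/I_{D}$ is a line bundle on $\Delta$.

For any ideal $J \supset I_{D}$ we have $\sHom(J,I_{D}) = (I_{D} : J)$.
Indeed, trivialize $A \boxtimes A$ locally and let
$\phi : J \to \delta\cO$ be a homomorphism, with $\phi(\delta) = c\delta$.
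For $x \in J$ we get $\delta\phi(x) = x\phi(\delta) = cx\delta$, so
$\phi$ is multiplication by $c$. Taking $J = I$ and $J = I_{\iota}$, and
using $I_{D} \cong (A \boxtimes A)^{-1}$, we obtain (a).

The first isomorphism in (a) sends $1$ to $\delta$. So $1$ defines an
injection with cokernel $(I_{\iota}/I_{D}) \otimes (A \boxtimes A)$,
which proves (b).

For (c) we may take $i = 1$, by symmetry. Apply $Rp_{1*}$ to
\[
0 \to I_{\iota} \otimes (A \boxtimes A) \to A \boxtimes A \to
(A \boxtimes A)_{|\Gamma} \to 0.
\]
Since $\iota$ preserves $A$, $s$ and $t$, the map between the last two
terms becomes
\[
A \oplus A \to A^{2}, \qquad (u,v) \mapsto us + vt.
\]
The sections $s$ and $t$ have no common zero. Thus the map is
surjective, and its kernel is freely generated by $(-t,s)$, which is
$\delta$. \hfill $\Box$

\subsection{Translation and convolution}

Let $Y = X_{\beta}$ and $Z = X_{\alpha}$. Denote by $\sIsom$ the sheaf
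of isomorphisms $f : Y_{U} \to Z_{U}$ over $U$ which commute with the
action of $\sX$. These are the maps that are translations in the local
identifications of $Y$ and $Z$ with $X$. We write $f + a$ for $f$
followed by translation by $a$. This makes $\sIsom$ an $\sX$-torsor of
class $\alpha - \beta$.

\begin{cor} \label{cor-square}
Let $f \in \sIsom(U)$, and let $L$ be a line bundle on $Y_{U}$ of class
$a \in \sX(U)$. Then, locally on $U$,
\[
I_{f+a} \cong I_{f} \otimes (L \boxtimes M),
\]
where $M$ is a line bundle on $Z_{U}$ of class $-a$.
\end{cor}
{\bf Proof.} Shrink $U$ so that $Y_{U}$ carries a line bundle $A$ of
degree two, with $\pi_{*}A$ and $\pi_{*}(A \otimes L)$ free. By
\eqref{eq-iota}, the two maps $(f+a) \circ \iota_{A}$ and
$f \circ \iota_{A \otimes L}$ are equal. Call this map $r$. Transport
the second isomorphism of Lemma~\ref{lem-key}(a) to $Y \times_{B} Z$ in
two ways: by $\mathrm{id} \times (f+a)$ for the bundle $A$, and by
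$\mathrm{id} \times f$ for the bundle $A \otimes L$. Each involution
preserves its line bundle, so we get
\[
I_{f+a} \cong I_{r}^{\vee} \otimes (A \boxtimes r_{*}A)^{-1}, \qquad
I_{f} \cong I_{r}^{\vee} \otimes
\big((A \otimes L) \boxtimes r_{*}(A \otimes L)\big)^{-1}.
\]
Hence $I_{f+a} \cong I_{f} \otimes (L \boxtimes r_{*}L)$. By
\eqref{eq-iota} again, $r_{*}$ acts on $\sX$ as $-1$. \hfill $\Box$

\begin{cor} \label{cor-conv}
In the situation of Lemma~\ref{lem-key},
\[
I^{\vee} * I \cong \Delta_{*}N[-1] \cong I * I^{\vee}.
\]
\end{cor}
{\bf Proof.} Let $k : Y \times_{U} Y \to Y \times_{U} Y \times_{U} Y$ be
the embedding $(y,y') \mapsto (y,y',y')$. It is a section of both
$p_{12}$ and $p_{13}$. Take the derived tensor product of
$p_{12}^{*}I^{\vee}$ with the exact sequence
$0 \to p_{23}^{*}I \to \cO \to k_{*}\cO \to 0$, and apply $Rp_{13*}$.
This gives a distinguished triangle
\[
I^{\vee} * I \to Rp_{13*}p_{12}^{*}I^{\vee} \to I^{\vee},
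\]
whose second arrow is restriction along $k$. By base change and
Lemma~\ref{lem-key}(c), the middle term is
$p_{1}^{*}Rp_{1*}I^{\vee} = \cO$, generated by $p_{12}^{*}1$. This
section restricts to $1$ along $k$. So the second arrow is the injection
in Lemma~\ref{lem-key}(b), and $I^{\vee} * I \cong \Delta_{*}N[-1]$.
Both $I$ and $I^{\vee}$ are invariant under the exchange of the two
factors, so this exchange takes $I^{\vee} * I$ to $I * I^{\vee}$.
\hfill $\Box$

\section{Duality} \label{sec-duality}

We keep the notation $Y = X_{\beta}$, $Z = X_{\alpha}$, and fix a gerbe
$\sG$ of type $\alpha$ on $Y$. The gerbe $\sH$ will be the stack of
local candidates for the kernel, so that the global kernel exists
tautologically.

\subsection{The dual gerbe}

By \eqref{eq-dies}, the torsor $P(\sG)$ has class
$j_{\beta}(\alpha) = j_{\beta}(\alpha - \beta)$. We can therefore choose
an $\sX$-equivariant map
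\[
e : \sIsom \to P(\sG).
\]
A {\em chart} over an open set $U \subset B$ is a pair $(f,g)$, with
$f \in \sIsom(U)$ and $g \in \sG(Y_{U})$, such that $[g] = e(f)$. There
are charts near every point of $B$. Given a chart, let $K_{f,g}$ be the
sheaf on $Y \times_{B} Z_{U}$, of weight one with respect to $\sG$,
defined by
\[
K_{f,g}(g) = I_{f}.
\]
For an open set $W \subset Z$, let $\sH(W)$ be the groupoid of those
sheaves on $Y \times_{B} W$, of weight one with respect to $\sG$, which
are isomorphic to some $K_{f,g}$ locally on $W$.

\begin{prop} \label{prop-dual}
The stack $\sH$ is a gerbe of type $\beta$ on $Z$.
\end{prop}
{\bf Proof.} Sheaves glue, so $\sH$ is a stack, and it has objects
locally. Let $(f,g)$ and $(f',g')$ be two charts near a point of $B$.
Write $f' = f + a$. Since $e$ is equivariant, after shrinking we have
$g' \cong g \otimes L$ for a line bundle $L$ of class $a$. By
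Corollary~\ref{cor-square},
\[
K_{f',g'}(g) \cong I_{f+a} \otimes p^{*}L^{-1} \cong
I_{f} \otimes q^{*}M.
\]
In other words,
\begin{equation} \label{eq-change}
K_{f',g'} \cong K_{f,g} \otimes q^{*}M, \qquad [M] = -a.
\end{equation}
As $M$ is locally trivial on $Z$, any two objects of $\sH$ are locally
isomorphic. Next, $\sEnd(I_{f})$ is a subsheaf of $I_{f}^{\vee}$
containing the section $1$, so Lemma~\ref{lem-key}(c) gives
$q_{*}\sEnd(I_{f}) = \cO_{Z}$. The automorphisms of an object of $\sH$
are therefore exactly the multiplications by invertible functions on
$Z$. Thus $\sH$ is a gerbe, and a line bundle $M$ acts on its objects by
tensoring with $q^{*}M$.

By \eqref{eq-change}, the rule $f \mapsto [K_{f,g}]$ is a well defined
map $\sIsom \to P(\sH)$ which turns translation by $a$ into translation
by $-a$. Using \eqref{eq-dies} for $X_{\alpha}$, we conclude that
\[
[P(\sH)] = -j_{\alpha}(\alpha - \beta) = j_{\alpha}(\beta).
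\]
The proposition is proved. \hfill $\Box$

\subsection{The Fourier--Mukai transform}

For local objects $g$ of $\sG$ and $E$ of $\sH$, put $K(g,E) = E(g)$.
This defines a coherent sheaf $K$ of weight $(1,1)$ on $Y \times_{B} Z$.
A chart $(f,g)$ over $U$ trivializes both gerbes, by the objects $g$ and
$K_{f,g}$, and identifies $Z_{U}$ with $Y_{U}$ by means of $f$. Under
these identifications $K$ becomes $I$. Its dual $K^{\vee}$, which has
weight $(-1,-1)$, becomes $I^{\vee}$.

\bigskip

\noindent
{\bf Proof of Theorem~\ref{thm-C}.} By Lemma~\ref{lem-key}(a), $K$ and
$K^{\vee}$ are flat over both factors. So we have functors
\begin{align*}
\FM &: D^{b}_{1}(\sG) \to D^{b}_{-1}(\sH), &
F &\mapsto Rq_{*}(K^{\vee} \otimes p^{*}F), \\
\Psi &: D^{b}_{-1}(\sH) \to D^{b}_{1}(\sG), &
F &\mapsto Rp_{*}(K \otimes q^{*}F).
\end{align*}
The kernel of $\Psi \circ \FM$ is a complex $C$ of weight $(-1,1)$ on
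$Y \times_{B} Y$. In any chart it becomes $I^{\vee} * I$. By
Corollary~\ref{cor-conv}, the only nonzero cohomology sheaf of $C$ is in
degree one, and it is an invertible sheaf on the diagonal. These
properties are local on $B$, so they hold globally. On the diagonal the
two weights cancel. Hence $C \cong \Delta_{*}N_{Y}[-1]$ for an ordinary
line bundle $N_{Y}$ on $Y$, and
\[
\Psi \circ \FM \cong (\,\bullet \otimes N_{Y})[-1].
\]
In the same way the kernel of $\FM \circ \Psi$ is locally
$I * I^{\vee}$, and so
$\FM \circ \Psi \cong (\,\bullet \otimes N_{Z})[-1]$ for a line bundle
$N_{Z}$ on $Z$. Both composites are equivalences, and therefore $\FM$ is
an equivalence. Interchanging $K$ and $K^{\vee}$ in this argument gives
$D^{b}_{-1}(\sG) \cong D^{b}_{1}(\sH)$. Together with
Proposition~\ref{prop-dual}, this proves the theorem. \hfill $\Box$

\begin{rem}
Choosing the opposite sign for the map $\lambda$ in \eqref{eq-leray}, or
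for the identification of $\sPic^{0}$ with $\sX$, replaces both gerbes
by their inverses. This only interchanges the two equivalences in
Theorem~\ref{thm-C}, so the result does not depend on these conventions.
\end{rem}

\subsection{Surfaces and smooth fibrations}

In Theorems~\ref{thm-A} and~\ref{thm-B} the map $\pi$ is flat with
integral fibers. The section lies in $X^{\sharp}$ because $X$ and $B$
are smooth. Our $X_{\beta}$ is the model used in \cite{DP}: in the
smooth case it is the torsor itself, and in the surface case it is a
smooth compactification of the torsor with irreducible fibers, hence the
relatively minimal one. It remains to see that a gerbe $\sG$ of type
$\alpha$ exists on $X_{\beta}$ and that $Br'_{an}(B) = 0$. For then
$\sG = \Xc{\alpha}{\beta}$ and $\sH = \Xc{\beta}{\alpha}$ by uniqueness,
and Theorem~\ref{thm-C} gives the equivalence. The form with
$D^{b}_{1}(\Xc{-\beta}{\alpha})$ follows because $\Xc{-\beta}{\alpha}$
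is the inverse of the gerbe $\Xc{\beta}{\alpha}$.

\bigskip

\noindent
{\bf Proof of Theorem~\ref{thm-A}.} The exponential sequence gives
$H^{2}(\PP^{1},\cO^{\times}) = H^{3}(\PP^{1},\cO^{\times}) = 0$. So
$Br'_{an}(B) = 0$, and $\sG$ exists by \eqref{eq-leray}. Neither the
non-isotriviality of $\pi$ nor the finite order of $\beta$ is needed.
\hfill $\Box$

\bigskip

\noindent
{\bf Proof of Theorem~\ref{thm-B}.} Here $Br'_{an}(B) = 0$ is assumed.
Write $\alpha = m\varphi$. Since $X \to B$ has a section, $\pi^{*}$ is
injective on $H^{3}(B,\cO^{\times})$. So $d = 0$ in the sequence
\eqref{eq-leray} for $X$, and $X$ carries a gerbe $\sG_{0}$ of type
$\varphi$. Multiplication by $m$ on the fibers glues to a map
$\mu : X_{\beta} \to X_{m\beta} \cong X$ over $B$. Pullback by $\mu$ is
multiplication by $m$ on $\sPic^{0} = \sX$. Hence $\mu^{*}\sG_{0}$ is a
gerbe of type $m\varphi = \alpha$ on $X_{\beta}$. \hfill $\Box$

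\end{document}
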